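\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}

\title{Short Proofs for b-Colourings and Fall Colourings\\ in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a properly coloured graph is \emph{b-chromatic} if its neighbours carry all colours other than its own. Ahn, Eagling-Vose, Lucke, Manlove, Mendoza Granada and Paulusma recently determined the complexity of {\sc Tight b-Chromatic Number} in $H$-free graphs for all $H$ apart from certain linear forests. We give a short proof of their theorem. One greedy algorithm handles both $(2P_2+P_1)$-free and $(P_3+P_1)$-free graphs, and all hard cases come from variants of one construction. We also give short proofs of their dichotomies for {\sc b-Chromatic Number}, {\sc Fall Chromatic Number} and {\sc Fall Achromatic Number}. No earlier result on b-colourings or fall colourings is assumed.
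\end{abstract}

\section{Introduction}\label{s-intro}

A \emph{colouring} of a graph assigns colours to its vertices so that adjacent vertices get different colours. A vertex is \emph{b-chromatic} if it has a neighbour in every colour class other than its own. A colouring in which every class contains such a vertex is a \emph{b-colouring}. Irving and Manlove~\cite{IM99} introduced these as the colourings in which no class can be eliminated by moving its vertices to other classes. The problem {\sc b-Chromatic Number} asks for the largest number $\varphi(G)$ of colours in a b-colouring of a graph~$G$.

If all vertices are b-chromatic, we have a \emph{fall colouring}~\cite{Du00}. The problems {\sc Fall Chromatic Number} and {\sc Fall Achromatic Number} ask for the smallest and the largest number of colours in a fall colouring; the answer is $0$ if there is none.

\medskip\noindent{\bf Our focus.}
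A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$. Ahn et al.~\cite{AELMMP26} studied how the complexity of these problems in $H$-free graphs depends on~$H$. Most of their work goes into the case of tight graphs, defined next. We show that this case, and then their other classifications, can be proved by short direct arguments.

\medskip\noindent{\bf Terminology and bounds.}
Let $m(G)$ be the largest $k$ such that $k$ vertices of $G$ have degree at least $k-1$. Then $\varphi(G)\leq m(G)$~\cite{IM99}. Vertices of degree at least $m(G)-1$ are \emph{dense}. The graph $G$ is \emph{tight} if there are exactly $m(G)$ dense vertices and they all have degree $m(G)-1$. Equivalently, if $\Delta$ is the maximum degree of $G$, then exactly $\Delta+1$ vertices have degree~$\Delta$. A b-colouring with $m(G)$ colours is called \emph{tight}, and {\sc Tight b-Chromatic Number}~\cite{HSS12} asks whether a given tight graph has one. We write $P_r$ and $C_r$ for the path and the cycle on $r$ vertices, $G_1+G_2$ for a disjoint union, $rG$ for $r$ disjoint copies of $G$, and $H\ssi G$ if $H$ is an induced subgraph of~$G$.

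\subsection{Known Complexity Results}

Before~\cite{AELMMP26}, {\sc Tight b-Chromatic Number} was known to be \NP-complete for bipartite graphs~\cite{KTV02,Ma98} and for chordal graphs~\cite{HSS12}. Hardness for line graphs is implicit in~\cite{CLMSSS15}, as pointed out in~\cite{AELMMP26}. Havet, Sales and Sampaio~\cite{HSS12} solved the problem in polynomial time for several classes, including co-bipartite graphs. Without tightness, co-bipartite graphs are a hard case~\cite{BSSV15}, whereas $P_4$-free graphs~\cite{BDMMV09}, and more generally graphs of bounded clique-width~\cite{JLL24}, are easy. For fall colourings, there are hardness results for bipartite graphs~\cite{LL09}, line graphs~\cite{LM20} and chordal graphs~\cite{Si19}, and a polynomial-time algorithm for $P_4$-sparse graphs~\cite{Si19}. The proofs in~\cite{AELMMP26} combine most of these results with further algorithms and reductions.

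\subsection{Our Results}

The three theorems below are due to Ahn et al.~\cite{AELMMP26}; our contribution is to simplify their proofs. Our main subject is the first one, which we prove in Section~\ref{s-tight}.

\begin{restatable}{theorem}{ttight}\label{t-tight}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_4$, $P_3+P_1$ or $2P_2+P_1$, then {\sc Tight b-Chromatic Number} can be solved in polynomial time in $H$-free graphs. If $H$ is not a linear forest, or has an induced $P_5$, $2P_3$ or $3P_2$, then the problem is \NP-complete in $H$-free graphs.
\end{restatable}

\noindent
The other two are proved in Sections~\ref{s-b} and~\ref{s-fall}.

\begin{restatable}{theorem}{tb}\label{t-b}
In $H$-free graphs, {\sc b-Chromatic Number} can be solved in polynomial time if $H\ssi P_4$. For every other graph $H$ it is \NP-hard.
\end{restatable}

\begin{restatable}{theorem}{tfall}\label{t-fall}
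In $H$-free graphs, {\sc Fall Chromatic Number} and {\sc Fall Achromatic Number} can be solved in polynomial time if $H\ssi P_4$ or $H\ssi P_3+P_1$. For every other graph $H$ both are \NP-hard.
\end{restatable}

\noindent{\bf Methodology.}
For $(2P_2+P_1)$-free graphs, the algorithm of~\cite{AELMMP26} builds a partial colouring and passes it to a general extension theorem, which is proved by a reduction to bipartite matching. A second algorithm, for $(P_3+P_1)$-free graphs, uses Olariu's structure theorem and shows that tight b-colourings decompose over co-components. We need none of these steps. In both classes, a neighbour of the dense vertices either has a forced colour, or has a choice only between interchangeable colours (Lemma~\ref{l-key}). So it is enough to make the choices greedily and check the outcome.

For hardness, we note that the reduction of~\cite{HSS12} from edge colouring is unaffected by a large set of optional edges. Three choices of these edges and one modification give every hard case of Theorem~\ref{t-tight}. This replaces the three hardness theorems that~\cite{AELMMP26} imports as well as its own two reductions. The only outside results in our proof of Theorem~\ref{t-tight} are the hardness of edge colouring and the decomposition of $P_4$-free graphs. We indicate before each lemma what it owes to earlier work.

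\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. We write $N(u)$ for the set of neighbours of $u$, put $N[u]=N(u)\cup\{u\}$, and denote the complement of $G$ by $\overline{G}$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. The \emph{join} of two graphs is their disjoint union with the two vertex sets made complete to each other. A \emph{linear forest} is a disjoint union of paths. Any other graph has an induced cycle or an induced \emph{claw} $K_{1,3}$. A \emph{split graph} is one whose vertices can be divided into a clique and an independent set; such a graph has no induced $C_4$, $C_5$ or $2P_2$.

We use the following classical facts.
\begin{itemize}
\item Every $P_4$-free graph with at least two vertices is the disjoint union or the join of two smaller graphs~\cite{Se74}.
\item It is \NP-complete to decide whether a cubic graph has a proper $3$-edge colouring~\cite{Ho81}.
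\end{itemize}
Three more are needed, but only for Theorems~\ref{t-b} and~\ref{t-fall}.
\begin{itemize}
\item {\sc $3$-Colouring} is \NP-complete. So is {\sc Exact Cover by $3$-Sets}, which asks whether a family $\C$ of $3$-element subsets of a set $X$ contains a partition of $X$~\cite{GJ79}.
\item A connected $\overline{P_3+P_1}$-free graph is triangle-free or complete multipartite~\cite{Ol88}.
\item The existence of a perfect matching can be tested in polynomial time~\cite{Ed65}.
\end{itemize}

\section{The Proof of Theorem~\ref{t-tight}}\label{s-tight}

Let $G$ be a tight graph, let $T$ be its set of dense vertices, and let $S$ consist of the vertices outside $T$ that have a neighbour in~$T$. For $u\in T$ and $s\in S$, put
\[A(u)=T\setminus N[u]\qquad\text{and}\qquad B(s)=N(s)\cap T.\]
Note that $B(s)\neq\emptyset$. We use the vertices of $T$ as colours, each $u\in T$ being coloured~$u$. A map $c:S\to T$ is a \emph{solution} if
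\begin{enumerate}
\item[(S1)] $B(s)\subseteq A(c(s))$ for every $s\in S$, and
\item[(S2)] any two distinct $s,t\in S$ with $c(s)=c(t)$ are non-adjacent and satisfy $B(s)\cap B(t)=\emptyset$.
\end{enumerate}
The next lemma is essentially the b-closure characterisation of~\cite{HSS12}.

\begin{lemma}\label{l-sol}
A tight graph has a tight b-colouring if and only if it has a solution. For every solution $c$ and every $u\in T$, each colour occurs exactly once in $N[u]$, and the sets $B(s)$ with $c(s)=u$ partition $A(u)$.
\end{lemma}

\begin{proof}
Let $m=|T|$. In a colouring with $m$ colours, only dense vertices can be b-chromatic, and $|N[x]|=m$ for $x\in T$. So the colouring is a b-colouring exactly when the vertices of $T$ have distinct colours and no $N[x]$ with $x\in T$ repeats a colour. After naming the colours by $T$, the requirement on $T\cup S$ is that two vertices of equal colour are non-adjacent and have no common neighbour in~$T$. This is (S1) for a pair $s,c(s)$, and (S2) for a pair in~$S$. Vertices outside $T\cup S$ have no neighbour in $T$ and have degree less than $m$, so they can always be coloured greedily.

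Finally, each $x\in A(u)$ has exactly one neighbour of colour $u$, and this neighbour lies in~$S$. Together with (S1), this gives the partition.
\end{proof}

\noindent
The following lemma is the only place where our algorithm uses the forbidden subgraphs. Its $2P_2+P_1$ half is a form of the structural claim used for that class in~\cite{AELMMP26}.

\begin{lemma}\label{l-key}
Let $c$ be a solution of a tight graph that is $(2P_2+P_1)$-free or $(P_3+P_1)$-free. If $s\in S$ and $v\in T$ satisfy $B(s)\subseteq A(v)$, then $v=c(s)$ or $B(s)=A(c(s))$.
\end{lemma}

\begin{proof}
Let $u=c(s)$, and suppose that $v\neq u$ and $B(s)\neq A(u)$. We find both forbidden subgraphs. By Lemma~\ref{l-sol}, a second vertex $t\in S$ has colour~$u$. Pick $x\in B(s)$. Then $s$ is the only neighbour of $x$ with colour~$u$.

Since $B(s)\subseteq A(v)$, the vertex $v$ differs from $x$ and is adjacent to neither $x$ nor~$s$. Let $z$ be the only neighbour of $v$ with colour $u$, so $z\neq s$. Then the edges $xs$ and $vz$, together with a vertex of $\{u,t\}\setminus\{z\}$, induce $2P_2+P_1$.

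Since $x$ has larger degree than $s$, there is a vertex $y\in N(x)\setminus N[s]$. If $y$ is adjacent to both $u$ and $t$, then the path $uyt$ and the vertex $s$ induce $P_3+P_1$. Otherwise the path $sxy$ and one of $u,t$ induce $P_3+P_1$.
\end{proof}

\begin{lemma}\label{l-greedy}
{\sc Tight b-Chromatic Number} can be solved in polynomial time in $(2P_2+P_1)$-free graphs and in $(P_3+P_1)$-free graphs.
\end{lemma}

\begin{proof}
Call $s\in S$ \emph{exact} if $B(s)=A(v)$ for some $v\in T$. A \emph{candidate} is a map $f:S\to T$ that satisfies (S1) and gives the exact vertices $s$ pairwise distinct colours with $A(f(s))=B(s)$. The sets of colours allowed for two exact vertices are equal or disjoint. Hence choosing colours greedily finds a candidate whenever one exists. The algorithm does this, and accepts if it has found a candidate that is a solution. By Lemma~\ref{l-sol}, it suffices to show that if there is a solution $c$, then $c$ is a candidate and every candidate is a solution.

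Lemma~\ref{l-key} gives two facts.
\begin{enumerate}
\item[(i)] If $s$ is exact, then $B(s)=A(c(s))$. So, by Lemma~\ref{l-sol}, no other vertex of $S$ has colour $c(s)$.
\item[(ii)] If $t$ is not exact, then $c(t)$ is the only $v\in T$ with $B(t)\subseteq A(v)$.
\end{enumerate}
By (i), $c$ is a candidate. Now let $f$ be any candidate, and let $f(s)=f(t)$ with $s\neq t$. These vertices are not both exact; say $t$ is not. If $s$ were exact, then
\[B(t)\subseteq A(f(s))=B(s)=A(c(s)),\]
so $c(t)=c(s)$ by (ii), contrary to~(i). Thus neither is exact, and (ii) gives $c(s)=f(s)=f(t)=c(t)$. Therefore $f$ inherits (S2) from~$c$.
\end{proof}

\noindent
The case $H\ssi P_4$ is due to Bonomo et al.~\cite{BDMMV09}. We include their recursion for completeness.

\begin{lemma}[\cite{BDMMV09}]\label{l-p4}
{\sc b-Chromatic Number} can be solved in polynomial time in $P_4$-free graphs.
\end{lemma}

\begin{proof}
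Let $D_G(k)$ be the maximum, over all colourings $V(G)\to\{1,\dots,k\}$, of the number of colours held by vertices $v$ for which $N[v]$ contains all $k$ colours; here $\max\emptyset=-\infty$. Then $\varphi(G)$ is the largest $k$ with $D_G(k)=k$. We have $D_{P_1}(1)=1$, and $D_G(k)=0$ for $k>|V(G)|$. For $k\leq |V(G)|$ we may restrict the maximum to surjective colourings, as the others score~$0$.

If $G=G_1+G_2$, then the colours of $G_2$ can be permuted freely, so
\[D_G(k)=\min\{k,\ D_{G_1}(k)+D_{G_2}(k)\}.\]
If $G$ is the join of $G_1$ and $G_2$, then the two parts use disjoint sets of colours, so for $k\leq|V(G)|$,
\[D_G(k)=\max\{D_{G_1}(k_1)+D_{G_2}(k_2): k_1+k_2=k,\ 1\leq k_i\leq |V(G_i)|\}.\]
We evaluate these formulas along the decomposition of $G$ into unions and joins.
\end{proof}

\noindent
We turn to hardness. As in~\cite{KTV02,HSS12}, we start from a cubic graph $\Gamma=(V,E)$. Let $n=|V|$, which is even; we may assume $n\geq 6$. Take new sets $Q$, $W$ and $K$ of sizes $3$, $n$ and $k\geq 0$. Define a graph $G$ on $V\cup Q\cup K\cup E\cup W$ as follows:
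\begin{itemize}
\item $V\cup K$ and $Q\cup K$ are cliques;
\item each $e\in E$ is adjacent to its two ends in $V$, and $W$ is complete to $Q$;
\item any \emph{optional edges} may be added inside $E\cup W$, except that two members of $E$ may be joined only if they share an end.
\end{itemize}
The part on $V\cup E$ is from~\cite{HSS12}, and padding with a clique $K$ is from~\cite{AELMMP26}.

\begin{lemma}\label{l-template}
Suppose that all vertices of $E\cup W$ have degree at most $n+k+1$ in~$G$. Then $G$ is tight, and it has a solution if and only if $\Gamma$ is $3$-edge colourable.
\end{lemma}

\begin{proof}
The $n+k+3$ vertices of $T=V\cup Q\cup K$ all have degree $n+k+2$. So $G$ is tight and $S=E\cup W$. The set $A(u)$ equals $Q$, $V$ or $\emptyset$ according as $u$ lies in $V$, $Q$ or~$K$. Hence (S1) says that $c(E)\subseteq Q$ and $c(W)\subseteq V$. Given this, (S2) says that $c$ is a proper edge colouring on $E$ and is injective on $W$, whichever optional edges are present. An injection $W\to V$ always exists.
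\end{proof}

\noindent
In the next lemma, the graph $G_1$ is close to the $3P_2$-free graph of~\cite{AELMMP26}, and $G_3$ is their $2P_3$-free graph apart from the size of~$K$.

\begin{lemma}\label{l-hard}
{\sc Tight b-Chromatic Number} is \NP-complete in each of the following classes: (1)~disjoint unions of two split graphs; (2)~claw-free graphs; (3)~$2P_3$-free graphs; (4)~bipartite graphs.
\end{lemma}

\begin{proof}
Membership in \NP\ is clear. In (1)--(3) we apply Lemmas~\ref{l-sol} and~\ref{l-template}.

\medskip\noindent
(1) Let $G_1$ have $k=0$ and no optional edges. The degrees in $E\cup W$ are at most~$3$, and $G_1$ is the disjoint union of the split graphs on $V\cup E$ and $Q\cup W$.

\medskip\noindent
(2) Let $G_2$ have $k=0$. Join all pairs in $E$ that share an end, and make $W$ a disjoint union of two cliques of size $n/2$. The degrees in $E$ and $W$ are $6$ and $n/2+2$, both at most $n+1$. The neighbourhood of every vertex is covered by two cliques, so $G_2$ is claw-free.

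\medskip\noindent
(3) Let $G_3$ have $k=2n$, and make $W$ a clique that is complete to~$E$. The degrees in $E$ and $W$ are $n+2$ and $5n/2+2$, both at most $3n+1$. Suppose that two paths induce $2P_3$. As $E$ is independent, each path meets one of the cliques $V\cup K$ and $Q\cup W$, and no clique meets both paths. So one path lies in $V\cup K\cup E$ and the other in $Q\cup W\cup E$. Neither is a clique, so both meet~$E$. The second path is connected, so it also meets~$W$. This is impossible, as $W$ is complete to~$E$.

\medskip\noindent
(4) Obtain $G_4$ from $G_1$ by deleting all edges inside $T=V\cup Q$ and adding, for each $u\in T$, a vertex $u'$ adjacent to the former neighbours of $u$ in~$T$. The degrees in $T$ are unchanged and all other degrees are at most $n-1$. So $G_4$ is tight and bipartite, and now $A(u)=T\setminus\{u\}$.

If $\Gamma$ is $3$-edge colourable, then $G_1$ has a solution, and setting $c(u')=u$ extends it to a solution of~$G_4$. Conversely, let $c$ be a solution of $G_4$ and let $q\in Q$. Every set $B(s)$ lies in $V$ or in~$Q$. By Lemma~\ref{l-sol}, $V$ is therefore partitioned by sets $B(s)$ with $c(s)=q$. Each part is an edge of $\Gamma$ or a set $V\setminus\{v\}$. The latter cannot occur, since no part is a singleton. So the edges of colour $q$ form a perfect matching of $\Gamma$, and the three colours in $Q$ give a $3$-edge colouring.
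\end{proof}

\noindent
We can now prove the main theorem.

\ttight*

\begin{proof}
The first statement follows from Lemmas~\ref{l-greedy} and~\ref{l-p4}. In the second, $H$ contains one of $C_4$, $C_5$, $P_5$, $3P_2$, the claw, $2P_3$ and $C_3$ as an induced subgraph, because cycles of length at least $6$ contain an induced~$P_5$. Split graphs are $(C_4,C_5,2P_2)$-free, so class~(1) of Lemma~\ref{l-hard} excludes the first four of these graphs. Classes (2), (3) and~(4) exclude the remaining three.
\end{proof}

\section{The Proof of Theorem~\ref{t-b}}\label{s-b}

Only one more lemma is needed. It follows from the reduction of Bonomo et al.~\cite{BSSV15}, whose graphs were observed to be $2P_2$-free in~\cite{AELMMP26}. We keep the translation into matchings from~\cite{BSSV15}, but use a different gadget, for which no exchange argument is required.

\begin{lemma}\label{l-3p1}
{\sc b-Chromatic Number} is \NP-hard in $(3P_1,2P_2)$-free graphs.
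\end{lemma}

\begin{proof}
Let $(X,\C)$ be an instance of {\sc Exact Cover by $3$-Sets}, and let $\nu$ be the largest number of pairwise disjoint sets in~$\C$. Build a graph $J$ from the independent set $X$ by attaching two leaves to each $x\in X$ and adding, for each $C=\{x,y,z\}\in\C$, a path $P_C=x_Cy_Cz_C$ and the edges $xx_C$, $yy_C$, $zz_C$. A cycle of $J$ visits $X$ at least twice, with at least two path vertices between consecutive visits. So $J$ has no $C_3$ or $C_4$, and $\overline{J}$ is $(3P_1,2P_2)$-free.

The colour classes of a colouring of $\overline{J}$ are the edges of a matching $M$ of $J$ and the unmatched vertices, so there are $|V(J)|-|M|$ of them. Call a vertex \emph{blocked} if it has an unmatched neighbour in~$J$. As $J$ is triangle-free, the b-chromatic vertices of $\overline{J}$ are exactly the unblocked ones. So $M$ gives a b-colouring if and only if every blocked vertex is matched to an unblocked vertex. We show that the minimum size of such a matching is $|X|+|\C|-\nu$. Then $\varphi(\overline{J})$ determines $\nu$, which proves the lemma.

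Let $M$ be such a matching. Each $x\in X$ has an unmatched leaf, so it is matched to an unblocked vertex. Hence $|M|$ equals $|X|$ plus the number of paths $P_C$ containing an edge of~$M$. If $P_C$ contains none, then each of its vertices is unmatched or matched into $X$, and is unblocked in either case. Each of its vertices has a neighbour on $P_C$, so all three are matched, necessarily to the elements of~$C$. These sets $C$ are therefore pairwise disjoint, and $|M|\geq |X|+|\C|-\nu$.

Conversely, choose $\nu$ disjoint sets and match their paths into~$X$. Match each remaining element of $X$ to a leaf, and take the first edge of each remaining path. The blocked vertices are the elements of $X$ and the middle vertices of the remaining paths, and all have unblocked partners. This matching has size $|X|+|\C|-\nu$.
\end{proof}

\tb*

\begin{proof}
If $H\ssi P_4$, use Lemma~\ref{l-p4}. If $H$ has an induced $C_3$, $C_4$ or $C_5$, use Theorem~\ref{t-tight}, and if it has an induced $3P_1$ or $2P_2$, use Lemma~\ref{l-3p1}. Any other $H$ is a $(3P_1,2P_2)$-free forest. It then has at most four vertices and is an induced subgraph of~$P_4$.
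\end{proof}

\section{The Proof of Theorem~\ref{t-fall}}\label{s-fall}

A fall colouring is the same thing as a partition of the vertices into maximal independent sets. Let $\F(G)$ be the set of all $k$ such that $G$ has a fall colouring with $k$ colours. The next lemma treats the two known easy cases together; the matching step is from~\cite{AELMMP26}.

\begin{lemma}[\cite{Si19,AELMMP26}]\label{l-falleasy}
The set $\F(G)$ can be computed in polynomial time if $G$ is $P_4$-free or $(P_3+P_1)$-free.
\end{lemma}

\begin{proof}
We have $\F(P_1)=\{1\}$ and $\F(G_1+G_2)=\F(G_1)\cap\F(G_2)$. For the join of $G_1$ and $G_2$ we get $\{k_1+k_2:k_i\in\F(G_i)\}$. So we may assume that $G$ has at least two vertices and that $G$ and $\overline{G}$ are connected. Then $G$ is not $P_4$-free, so it is $(P_3+P_1)$-free. As $G$ is connected, $\overline{G}$ is not complete multipartite, so it is triangle-free by~\cite{Ol88}. The maximal independent sets of $G$ are thus the edges of $\overline{G}$. Hence $\F(G)=\{|V(G)|/2\}$ if $\overline{G}$ has a perfect matching, and $\F(G)=\emptyset$ otherwise.
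\end{proof}

\noindent
Below, (1) is a reduction of Lauri and Mitillos~\cite{LM20} with $C_9$ in place of $C_6$, and (2) is taken from~\cite{LM20,AELMMP26}. Part~(3) uses, in the language of exact covers, the graph from~\cite{KKTW01,PPR19} that is also used in~\cite{AELMMP26}. We analyse it directly, without counting the cliques in a cover.

\begin{lemma}\label{l-fallhard}
Deciding whether $\F(G)\neq\emptyset$ is \NP-hard in each of the following classes: (1)~$(C_3,C_4,C_5)$-free graphs; (2)~claw-free graphs; (3)~$(2P_2,P_2+2P_1,4P_1)$-free graphs.
\end{lemma}

\begin{proof}
(1) Given a graph $\Gamma$, subdivide each edge once and identify each original vertex with a vertex of its own copy of~$C_9$. The result has no cycle shorter than~$6$. It has an odd cycle and a vertex of degree $2$, so any fall colouring has exactly three colours. Each subdividing vertex sees two different colours, so a fall colouring restricts to a $3$-colouring of~$\Gamma$. Conversely, a $3$-colouring of $\Gamma$ extends to a fall colouring: give each subdividing vertex the third colour, and colour each $C_9$ with period three.

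\medskip\noindent
(2) Given a cubic graph $\Gamma$, take the disjoint union of its line graph and a triangle, which is claw-free. The added triangle forces a fall colouring to have three colours. Every vertex lies in a triangle, so every $3$-colouring is a fall colouring. Hence one exists if and only if $\Gamma$ is $3$-edge colourable.

\medskip\noindent
(3) Let $(X,\C)$ be an instance of {\sc Exact Cover by $3$-Sets} in which every element lies in some set. Build a graph $J$ from disjoint triangles $\{x_C:x\in C\}$, one for each $C\in\C$. For each $x\in X$, list the vertices $x_C$ in any order and join each two consecutive ones through a new \emph{link} vertex of degree~$2$. This gives a path $R_x$. The two neighbours of a link have no other common neighbour, so $J$ has no $4$-cycle, induced or not. The complements of $2P_2$, $P_2+2P_1$ and $4P_1$ all contain a $4$-cycle, so $\overline{J}$ lies in our class.

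Fall colourings of $\overline{J}$ are partitions of $V(J)$ into maximal cliques of $J$, that is, into triangles and edges of the paths~$R_x$. In such a partition, the links of $R_x$ are paired with all but one of the vertices $x_C$, and that one is covered by its triangle. So the triangles used form an exact cover. Conversely, deleting any one vertex $x_C$ from $R_x$ leaves a graph with a perfect matching, so every exact cover gives such a partition.
\end{proof}

\tfall*

\begin{proof}
Both numbers can be read off from $\F(G)$, and each is $0$ exactly when $\F(G)=\emptyset$. So Lemma~\ref{l-falleasy} gives the first statement, and Lemma~\ref{l-fallhard} gives hardness if $H$ contains one of the seven graphs excluded there as an induced subgraph. Any other $H$ is a linear forest in which at most one component has an edge. If $H$ has no edge, then $H\ssi 3P_1\ssi P_3+P_1$. Otherwise $H$ is $P_r$ or $P_r+P_1$ with $r\leq 4$. It is not $P_4+P_1$, which contains an induced $P_2+2P_1$. Hence $H\ssi P_4$ or $H\ssi P_3+P_1$.
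\end{proof}

\section{Conclusions}\label{s-con}

We have reproved the three classification theorems of~\cite{AELMMP26} in full. The proof of Lemma~\ref{l-greedy} also explains why tight $(2P_2+P_1)$-free and tight $(P_3+P_1)$-free graphs are easy. In these graphs all solutions induce the same partition of $S$, and they differ only by permuting colours $u$ that have the same set $A(u)$.

We have not treated the linear forests $H$ left open by Theorem~\ref{t-tight}, which are listed in~\cite{AELMMP26}. The smallest are $4P_1$, $P_4+P_1$, $P_3+P_2$, $P_3+2P_1$ and $P_2+3P_1$. For these it would be interesting to know how far two solutions can differ.

\end{document}
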